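\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\step}[1]{\par\medskip\underline{Step #1:}}

\title{Gaussian fluctuations through blow-ups\\ in the supercooled Stefan problem}
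\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-phase supercooled Stefan problem on the half-line is the mean-field limit of Brownian particles that interact through hitting times. Its free boundary can jump, and in models of systemic risk a jump is a default cascade of macroscopic size. So far the fluctuations of the particle system have been identified only under weak feedback, which excludes jumps. We prove three results. (i) The freezing time, which is the inverse of the free boundary, satisfies a functional central limit theorem that holds across all blow-ups. It applies to every initial law and to all but countably many values of the feedback parameter, and to all values if there is no jump at time zero. In particular, the time of every systemic event after time zero has Gaussian fluctuations of order $N^{-1/2}$. (ii) The freezing time is differentiable with respect to the feedback, and its derivative solves a linear problem with an explicit transmission rule at blow-ups. (iii) For an exceptional value of the feedback parameter, the fluctuations can fail to be Gaussian.
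\end{abstract}

\section{Introduction}

\subsection{The supercooled Stefan problem and its probabilistic form}

A liquid below its freezing point solidifies as fast as latent heat can be carried away from the interface. In one dimension, with the solid held at the freezing point, this gives the free boundary problem
\begin{equation}\label{eq:pde}
\partial_t u=\tfrac12\partial_{xx}u\quad\text{for }x>\L_t,\qquad u(t,\L_t)=0,\qquad \dot\L_t=\tfrac12\partial_xu(t,\L_t),
\end{equation}
where $-u\le0$ is the temperature and $\L_t$ is the position of the front. The speed of the front can become infinite in finite time, see \cite{Sh} and \cite{HV}. To go beyond such a time, \cite{DNS} replace \eqref{eq:pde} by the McKean--Vlasov problem
\begin{equation}\label{eq:mv}
\left\{\begin{aligned}
Z_t&=X_{0-}+B_t,\\
\tau&=\inf\{t\ge0: Z_t\le\L_t\},\\
\L_t&=\alpha\P(\tau\le t).
\end{aligned}\right.
\end{equation}
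Here $\alpha>0$ is the feedback parameter, $X_{0-}\ge0$ is a random variable and $B$ is an independent Brownian motion. The function $u(t,\cdot)$ is recovered as the density of $\alpha\P(Z_t\in\cdot\,,\tau>t)$. A solution $\L$ may jump. With the convention $\L_{0-}=0$, it is called \emph{physical} if
\begin{equation}\label{eq:phys}
\L_t-\L_{t-}=\inf\{x>0:\alpha\P(\tau\ge t,\ Z_t\le \L_{t-}+x)<x\},\qquad t\ge0 .
\end{equation}
There is always a smallest solution, the \emph{minimal} one, and it is physical. This was shown by \cite{CRS} for integrable $X_{0-}$, and \cite{LS24} removed the moment condition. Throughout the paper $\L$ is the minimal solution. We discard the trivial case $\L_0=\alpha$, in which everything freezes at time zero.

\subsection{The particle system and systemic events}

Let $Z^1,Z^2,\dots$ be independent copies of $Z$. The particle system behind \eqref{eq:mv} is
\begin{equation}\label{eq:particles}
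\tau_{i,N}=\inf\{t\ge0:Z^i_t\le\L^N_t\},\qquad \L^N_t=\frac\alpha N\sum_{i=1}^N\ind{\{\tau_{i,N}\le t\}} .
\end{equation}
We write $\L^N$ for its minimal solution, which is also its only physical solution \citep[Lemmas 3.1 and 3.3]{CRS}. In the financial interpretation of \cite{NS} and \cite{HLS}, the quantity $Z^i-\L^N$ is the distance to default of the $i$-th bank, and each default costs every other bank $\alpha/N$. A jump of $\L$ is a \emph{systemic event}. At least one occurs if $2\E[X_{0-}]<\alpha$ \citep[Theorem 1.1]{HLS}.

The mean-field model thus predicts that a large system crashes at a deterministic time $T$. To use this prediction, one has to know how the time of the crash in a system of $N$ banks is distributed around $T$, and how the error is carried through the crash to later times. These are the questions that we answer.

\subsection{Earlier work}

\cite{DIRT} proved, for a closely related model, that limit points of the particle system are physical solutions. \cite{CRS} showed convergence to the minimal solution after a shift of the initial positions by $N^{-\gamma}$ with $\gamma<1/2$, a shift chosen to dominate the fluctuations. Convergence without a shift follows from uniqueness of physical solutions. Uniqueness has been obtained under various conditions by \cite{LS20}, \cite{DNS}, \cite{MS}, \cite{Mu} and \cite{BH}. Sensitivity to the initial data is studied by \cite{Ba}.

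The work closest to ours is that of \cite{BFH}. For Poisson initial data they prove a functional central limit theorem for $\sqrt N(\L^N-\L)$ in the weak feedback regime, where $u(0,\cdot)$ is bounded by a constant less than one. The solution is then classical, and the limit solves a Volterra equation. We are not aware of a fluctuation result that reaches a blow-up at a positive time or goes beyond it. The critical case $u(0,\cdot)\equiv1$, which has a non-Gaussian scaling limit, was analysed on the lattice by \cite{DT}.

\subsection{Main results}

If $\L$ jumps at $T$, any error in the timing of the jump makes $\L^N-\L$ of order one near $T$. We therefore exchange the roles of time and space, and study the \emph{freezing times}
\[
s(x)=\inf\{t\ge0:\L_t\ge x\},\qquad s^N(x)=\inf\{t\ge0:\L^N_t\ge x\},\qquad x\in(\L_0,\alpha).
\]
Thus $s^N(x)$ is the time of the $\lceil Nx/\alpha\rceil$-th default, and a systemic event is an interval on which $s$ is constant. Our only hypothesis is
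\begin{equation}\label{eq:A}
\Leb(\mathcal C)=0,\qquad\text{where }\ \mathcal C=\{x\in[0,\L_0]:\alpha\P(X_{0-}\le x)=x\}.
\end{equation}
It is automatic if $\L_0=0$. For a fixed initial law it fails for at most countably many $\alpha$, because the sets $\mathcal C\setminus\{0\}$ for different $\alpha$ are disjoint. We need neither a density nor a moment, and jumps may accumulate at time zero. Nothing is assumed about the shape of the blow-ups.

Under \eqref{eq:A} we prove that
\[
\sqrt N\,(s-s^N)\longrightarrow\Theta\beta\qquad\text{in law, locally uniformly on }(\L_0,\alpha),
\]
where $\beta$ is a Brownian bridge and $\Theta$ is a positive linear operator. The limit is a Gaussian process with continuous paths, even at the endpoints of a jump. If $T$ is the first positive jump time of $\L$, the time $T^N$ of the corresponding event in the particle system satisfies $\sqrt N(T^N-T)\to\mathcal N(0,\sigma_T^2)$ with
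\begin{equation}\label{eq:variance}
\begin{aligned}
\sigma_T^2&=4\int_{(0,T)}\int_{(0,T)}\big(\alpha\L_{r\wedge r'}-\L_r\L_{r'}\big)\,p_T(r)\,p_T(r')\dd\L_r\dd\L_{r'}\in(0,\infty),\\
p_T(r)&=\P\big(\L_{T-}+B_q\ge\L_{T-q}\text{ for all }0<q\le T-r\big).
\end{aligned}
\end{equation}
The probability $p_T(r)$ is positive because of the speed at which the front approaches a blow-up. In short, the paper contains the following results.
\begin{itemize}
\item The functional central limit theorem (Theorem~\ref{thm:clt}), with Gaussian limits for the times of systemic events and for the losses before, between and after them (Corollary~\ref{cor:events}).
\item Differentiability of the freezing time through blow-ups (Theorem~\ref{thm:diff}), with an explicit description of the derivative $\Theta$ (Definition~\ref{def:lin}).
\item An example in which \eqref{eq:A} fails and the limit is not Gaussian (Proposition~\ref{prop:example}).
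\end{itemize}

The proof treats the randomness as a small nonlinear perturbation of the feedback. The main difficulty is to follow this perturbation through a blow-up. We show, using Blumenthal's zero-one law, that just before a blow-up every linearized perturbation is a time shift of the solution up to a uniformly integrable remainder. An $L^1$ estimate for the nonlinear problem then shows that the remainder does not affect the timing of the blow-up. This is similar in spirit to the shift differentiability of conservation laws in \cite{BG}. The main external input is the regularity theorem of \cite{Mu}, quoted as Theorem~\ref{thm:munoz}.

Section~\ref{sec:pert} introduces the perturbed problem, and Section~\ref{sec:stab} contains the nonlinear estimates. We set up the linearized problem in Section~\ref{sec:lin} and prove in Section~\ref{sec:ident} that it gives the derivative. Section~\ref{sec:clt} returns to the particle system. Two proofs are deferred to the appendices.

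\section{The perturbed McKean--Vlasov problem}\label{sec:pert}

\subsection{Barriers}

A \emph{barrier} is a bounded, increasing, right-continuous function $\ell\colon[0,\infty)\to\R$. Given a barrier, let $\tau=\inf\{t\ge0:Z_t\le\ell_t\}$ and $s(x)=\inf\{t\ge0:\ell_t\ge x\}$, and for $t\in[0,\infty]$ set
\[
L_t=\alpha\P(\tau\le t),\qquad F(t,x)=\alpha\P(Z_{t\wedge\tau}\le x),\qquad U(t,x)=\int_{-\infty}^xF(t,y)\dd y .
\]
The \emph{liquid region} is $\Omega=\{(t,x):t>0,\ x>\ell_t\}$, and $u(t,\cdot)$ is the density of $\alpha\P(Z_t\in\cdot\,,\tau>t)$. Decorations carry over, so that $\bar u$, $\bar F$ and so on belong to $\bar\ell$. The potential $U$ is the usual one from Root's embedding, see \cite{CW}; in the present problem it is used by \cite{Mu}.

We write $z_+$ and $z_-$ for positive and negative parts, and $\|\cdot\|$ for the supremum norm. The word \emph{caloric} refers to the operator $\partial_t-\frac12\partial_{xx}$. The \emph{backward path} from $(t,x)$ is $q\mapsto(t-q,x+B_q)$. We use the following standard facts.

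\begin{enumerate}[({B}1)]
\item The density $u$ is caloric in $\Omega$ and zero elsewhere. It is at most $\alpha$ times the density of $Z_t$, so $u\le\alpha t^{-1/2}$. The left limit $u(t-,\cdot)$ is analytic on $(\ell_{t-},\infty)$ and is the density of $\alpha\P(Z_t\in\cdot\,,\tau\ge t)$. If $L_0<\alpha$, then $u>0$ in $\Omega$, this left limit is positive, and $L$ is strictly increasing.
\item We have $F(t,x)=\alpha-\int_x^\infty u(t,y)\dd y$ for $x\ge\ell_t$, and $F(t,x)=F(\infty,x)$ for $x<\ell_t$. Also $F(t,\ell_t)=L_t$. If $\ell$ is strictly increasing, then $\{\tau\le t\}=\{Z_\tau\le\ell_t\}$, so $F(\infty,\ell_t)=L_t$.
\item By Tanaka's formula, $U(t,x)=U(0,x)+\frac12\int_0^tu(r,x)\dd r$. The function $U$ is continuous, constant in $t$ for $t\ge s(x)$, caloric in $\Omega$, and subcaloric on $(0,\infty)\times\R$.
\item Raising the barrier increases $L$ and decreases $u$ and $U$.
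\item Put $m_{r,t}=\sup_{0<q\le t-r}(\ell_{t-q}-B_q)$. By time reversal, for $0<r<t$ and $x>\ell_t$,
\[
u(t,x)=\E\big[u(r,x+B_{t-r});\ m_{r,t}<x\big].
\]
\end{enumerate}

\subsection{Minimal solutions with nonlinear feedback}

\begin{definition}
Let $\varphi$ be an increasing smooth diffeomorphism of $\R$, with inverse $\psi$. A barrier is a \emph{supersolution} if $\varphi(L)\le\ell$. It is a \emph{physical $\varphi$-solution} if $\varphi(L)=\ell$ and
\begin{equation}\label{eq:adm}
F(\infty,x)\ge\psi(x)\qquad\text{for all }x<\varphi(\alpha).
\end{equation}
\end{definition}

If $L_0<\alpha$, then by (B1) and (B2) equality holds in \eqref{eq:adm} on the range of $\ell$. The next lemma adapts the construction of minimal solutions by Tarski's argument, as in \cite{LS24}.

\begin{lemma}\label{lem:min}
There is a smallest supersolution. It is a physical $\varphi$-solution and it increases with $\varphi$. We call it the minimal $\varphi$-solution. For $\varphi=\id$ it is $\L$.
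\end{lemma}

\begin{proof}
The constant $\varphi(\alpha)$ is a supersolution, and all supersolutions are at least $\varphi(0)$. Their pointwise infimum $\ell$ is therefore a barrier. By (B4) it is a supersolution, and then so is $\varphi(L)$. Hence $\varphi(L)=\ell$. The monotonicity in $\varphi$ and the last assertion follow directly.

Suppose that $\varphi(F(\infty,x))<x<\varphi(\alpha)$. Let $T=\inf\{t:\ell_t>x\}<\infty$ and $\bar\ell=\ell\wedge x$. A path absorbed by $\bar\ell$ up to time $T$ satisfies $Z_\tau\le x$, so $\varphi(\bar L_T)<x$. By right-continuity, $\varphi(\bar L_t)<x$ on some interval $[0,T+\delta)$. The barrier that equals $\bar\ell$ on this interval and $\ell$ afterwards is then a supersolution. It is smaller than $\ell$ on $(T,T+\delta)$, a contradiction.
\end{proof}

\subsection{Regularity}

In our normalization, the part of \citet[Theorem 1.6]{Mu} that we need reads as follows.

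\begin{theorem}\label{thm:munoz}
Let $X_{0-}$ have a density, and let $\ell$ be a solution to \eqref{eq:mv} that satisfies \eqref{eq:phys} and $\ell_0<\alpha$. There is a set $\T$ of \emph{singular times}, which is locally finite in $(0,\infty)$ and contains all positive jump times, with the following properties.
\begin{enumerate}[(i)]
\item On $(0,\infty)\setminus\T$ the function $\ell$ is smooth, $u$ is smooth up to the front, $u(t,\ell_t)=0$, and $\dot\ell_t=\frac12\partial_xu(t,\ell_t)>0$.
\item If $T\in\T$ is not a jump time, then $\lim_{t\uparrow T}u(t,\ell_T)=1$.
\end{enumerate}
\end{theorem}

The other positive times are called \emph{regular}. We say that a physical $\varphi$-solution is \emph{linear after} $t_0\ge0$ if $\varphi(y)-y$ is constant for $y\ge L_{t_0}$. If also $L_0<\alpha$, the theorem applies to it on $(t_0,\infty)$, whatever the initial law. Indeed, for $t_1>t_0$ the function $\ell_{t_1+\cdot}-\ell_{t_1}$ solves \eqref{eq:mv} with parameter $\alpha-L_{t_1}$ and with initial density proportional to $u(t_1,\ell_{t_1}+\cdot)$. The inequality ``$\le$'' in \eqref{eq:phys} follows from \eqref{eq:adm}, and ``$\ge$'' holds for every solution by \citet[Proposition 1.2]{HLS}. If $L_0=\alpha$, then $\ell$ is constant and $u=0$, so both are smooth as well.

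\section{Stability of solutions}\label{sec:stab}

The first two results of this section compare two solutions at positive times. Their proofs do not use that the initial laws agree, and they also apply when one solution is translated in time.

\subsection{An $L^1$ estimate}

For a physical $\varphi$-solution put $v(t,x)=\psi(x)-F(t,x)$. If the solution is linear after $t_0$, then for $t>t_0$ the function $v$ is caloric in $\Omega$, and
\begin{equation}\label{eq:v}
\partial_xv=1-u\ \text{ in }\Omega,\qquad v(t,\ell_t)=0 .
\end{equation}
For two such solutions and a constant $K\ge0$, let $\chi=\ell\vee\bar\ell$ and
\[
M_K[\ell,\bar\ell](t)=\int_{\ell_t}^{\chi_t}v(t,x)_+\dd x+\int_{\chi_t}^\infty\big(v(t,x)-\bar v(t,x)-K\big)_+\dd x .
\]

\begin{proposition}\label{prop:L1}
Let $\ell$ and $\bar\ell$ be physical solutions for $\varphi$ and $\bar\varphi$, both linear after $t_0$. Let $t_0<t_1\le t_2$. Then
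\begin{equation}\label{eq:L1}
M_K[\ell,\bar\ell](t_2)\le M_K[\ell,\bar\ell](t_1)+\int_{\bar\ell_{t_1}}^{\bar\ell_{t_2}}\big(K+\bar v(\infty,x)\big)_+\dd x .
\end{equation}
Moreover, for every $x>\ell_{t_1}$,
\begin{equation}\label{eq:wait}
U(\infty,x)-U(t_1,x)\le\Big(1\vee\sup_{t\ge t_1}u(t,x)\Big)\int_{\ell_{t_1}}^xv(t_1,y)_+\dd y .
\end{equation}
\end{proposition}

By \eqref{eq:adm}, the integrand in \eqref{eq:L1} is at most $K$. If $x\le\bar\ell_{t_1}$, the integral in \eqref{eq:wait} is at most $M_K[\ell,\bar\ell](t_1)$.

\begin{proof}
Let $z$ be caloric between two Lipschitz curves $\gamma_1\le\gamma_2$ and smooth up to them. Approximate the positive part by smooth convex functions with slope one on $[0,\infty)$ and integrate by parts. This gives Kato's inequality
\begin{equation}\label{eq:kato}
\frac{\mathrm d}{\mathrm dt}\int_{\gamma_1}^{\gamma_2}z_+\dd x\le\Big[\tfrac12\,\partial_xz\,\ind{\{z\ge0\}}+\dot\gamma\,z_+\Big]_{\gamma=\gamma_1}^{\gamma=\gamma_2}\qquad\text{for a.e. }t .
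\end{equation}

\step{1} Consider an interval of times that are regular for both solutions. Apply \eqref{eq:kato} to $v$ between $\ell$ and $\chi$, and to $z=v-\bar v-K$ between $\chi$ and a large constant $R$. We have $\partial_xz=\bar u-u$. By (B1), the boundary term at $R$ tends to zero uniformly on $[t_1,t_2]$ as $R\to\infty$. We omit it, and let $R\to\infty$ at the end by monotone convergence.

If $\bar\ell_t\le\ell_t$, the two terms for $v$ cancel. The term for $z$ is nonpositive, because $\partial_xz=\bar u\ge0$ at $\chi_t$ and $\dot\chi_t\ge0$. If $\ell_t<\bar\ell_t$, then $z=v-K$ and $\partial_xz=-u$ at $\chi_t=\bar\ell_t$. By \eqref{eq:v} the boundary terms add up to
\[
\tfrac12(1-u)\ind{\{v\ge0\}}-\tfrac12+\tfrac12u\ind{\{v\ge K\}}+\dot{\bar\ell}_t\big(v_+-(v-K)_+\big)\le K\dot{\bar\ell}_t ,
\]
where $u$ and $v$ are evaluated at $(t,\bar\ell_t)$. Since $\bar v(\infty,\cdot)$ vanishes on the range of $\bar\ell$, this proves \eqref{eq:L1} on the interval.

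\step{2} Let $T$ be one of the finitely many other times in $[t_1,t_2]$. The functions $F(t,\cdot)$ and $\bar F(t,\cdot)$ are continuous in $t$ with values in $L^1_{\mathrm{loc}}$. Hence $M_K$ changes at $T$ only through the limits of integration. Its integrand is removed on $x<\ell_T$. For $x>\ell_T$ it changes only if $\bar\ell_{T-}<x<\bar\ell_T$, where $(v-\bar v-K)_+$ is replaced by $v_+$. The increase is at most $(K+\bar v(T,x))_+=(K+\bar v(\infty,x))_+$. This proves \eqref{eq:L1}.

\step{3} At regular times $t<s(x)$, inequality \eqref{eq:kato} gives
\[
\frac{\mathrm d}{\mathrm dt}\int_{\ell_t}^xv_+\dd y\le\tfrac12(1-u(t,x))\ind{\{v(t,x)\ge0\}}-\tfrac12\le-\tfrac12\big(u(t,x)\wedge1\big).
\]
Jumps of $\ell$ can only decrease the integral. Integrating up to $s(x)$ and using (B3), we obtain \eqref{eq:wait}.
\end{proof}

\subsection{Comparison of freezing times}

The next lemma turns information on potentials into information on freezing times. The auxiliary function is a variant of one that is familiar from the obstacle problem, see \cite{Ca}. For a physical $\varphi$-solution and a level $x$, set
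\[
Q(t,y)=U(\infty,x)-U(t,y)+\int_x^y\psi(z)\dd z .
\]

\begin{lemma}\label{lem:comp}
Let $\ell$ and $\bar\ell$ be physical solutions for $\varphi$ and $\bar\varphi$, with $L_0<\alpha$. Let $0<t_b<\sigma$, and suppose that $\ell$ has no jump in $(t_b,\sigma)$. Define $Q$ and $\bar Q$ with the level $x=\ell_{\sigma-}$, which we assume to be less than $\bar\varphi(\alpha)$. Let $R>x$, $\delta<t_b$ and $\lambda\ge0$, and suppose that
\begin{equation}\label{eq:lambda}
\bar\psi'+\lambda/2\le(1+\lambda)\psi' .
\end{equation}
If the function
\[
G(t,y)=\bar Q(t-\delta,y)-(1+\lambda)Q(t,y)+\tfrac\lambda4(\sigma-t)
\]
is strictly positive on $\Sigma=(\{t_b\}\times[\ell_{t_b},R])\cup([t_b,\sigma]\times\{R\})$, then $\bar s(x)\ge\sigma-\delta$.
\end{lemma}

\begin{proof}
For $t'<\sigma$ close to $\sigma$, the function $G_1=G-\frac\lambda4(\sigma-t')$ is still positive on $\Sigma$. By (B3) and \eqref{eq:lambda} it is supercaloric in $\{t_b<t<t',\ \ell_t<y<R\}$. Let $y=\ell_t$ with $t\in[t_b,t']$. All levels in $(y,x)$ belong to the range of $\ell$, so
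\[
Q(t,y)=\int_y^x\big(F(\infty,z)-\psi(z)\big)\dd z=0,\qquad \bar Q(t-\delta,y)\ge\int_y^x\big(\bar F(\infty,z)-\bar\psi(z)\big)\dd z\ge0 .
\]
Hence $G_1\ge0$ on the front, and the minimum principle gives $G_1(t',x)\ge0$. Therefore $\bar Q(t'-\delta,x)\ge Q(t',x)>0$. By (B3) this forces $\bar s(x)>t'-\delta$. Now let $t'\uparrow\sigma$.
\end{proof}

\subsection{A priori bounds}\label{sec:apriori}

From here on, undecorated symbols such as $u$, $U$, $s$, $\Omega$ and $\T$ belong to $\L$, unless stated otherwise. Fix $b\in C_b^\infty(\R)$ and a constant $k>\|b\|$. For small $\e>0$ let $\ell^\e$ be the minimal solution for
\[
\varphi_\e=\id+\e b ,
\]
and let $\ell^\pm$ be the minimal solutions for $\id\pm\e k$. Both $\L$ and $\ell^\e$ lie between $\ell^-$ and $\ell^+$. Set
\[
W^\e=\e^{-1}(U-U^\e).
\]

\begin{proposition}\label{prop:apriori}
The following hold as $\e\downarrow0$.
\begin{enumerate}[(i)]
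\item $\ell^+_t\downarrow\L_t$ for all $t>0$, and $\ell^-_t\uparrow\L_t$ at all continuity points $t>0$ of $\L$. Consequently $s^\pm$ and $s^\e$ converge to $s$ locally uniformly on $(\L_0,\alpha)$.
\item For each $x_0>\L_0$, the functions $W^\e$ remain uniformly bounded on $[0,\infty]\times[x_0,\infty)$.
\item For $0<t<\infty$ we have $W^\e(t,\infty)=0$ and
\[
\limsup_{\e\downarrow0}\int_{\ell^+_t}^\infty|\partial_xW^\e(t,x)|\dd x\le2k(\L_t-\L_0)+k\Leb(\mathcal C).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=M_{2\e k}[\ell^-,\ell^+]$. By (B1) and (B3), the difference of any two potentials at a finite time tends to zero as $x\to\infty$. For $x\ge\ell_t^+$ we have $v^--v^+-2\e k=F^+-F^-\ge0$, and therefore
\begin{equation}\label{eq:Uliquid}
(U^--U^+)(t,x)=\int_x^\infty(F^+-F^-)(t,y)\dd y\le M(t).
\end{equation}
In particular, the second integral in $M(t)$ tends to zero as $t\downarrow0$, by (B3). The first tends to $\int_{\ell_0^-}^{\ell_0^+}(x+\e k-F(0,x))_+\dd x$, and $F(0,x)=F^+(\infty,x)$ for $x<\ell_0^+$. Hence \eqref{eq:L1} yields
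\begin{equation}\label{eq:Mbound}
M(t)\le\int_{-\e k}^{\ell_t^+}\big(x+\e k-F^+(\infty,x)\big)_+\dd x\le2\e k(\alpha+2\e k).
\end{equation}

(i) Let $\underline\ell\le\L$ be the right-continuous modification of $\lim\ell^-$. Suppose that $\underline\ell_t<x<\lim\ell_t^+$ for some $t>0$. By (B1), (B4), \eqref{eq:wait} and \eqref{eq:Mbound},
\[
0<\int_t^\infty\underline u(r,x)\dd r\le\int_t^\infty u^-(r,x)\dd r=O(\e),
\]
which is impossible. This proves the convergence of $\ell^\pm$. The freezing times converge because $\L$ is strictly increasing.

(ii) By (B4), $\e|W^\e|\le U^--U^+$. Let $x\ge x_0$ and $\sigma=s^+(x)$. By (i), $\sigma$ is bounded away from zero. For $t\le\sigma$ the bound follows from \eqref{eq:Uliquid} and continuity. After time $\sigma$ the function $U^+(\cdot,x)$ is constant, and by \eqref{eq:wait} the function $U^-(\cdot,x)$ increases by at most $(1\vee\alpha\sigma^{-1/2})M(\sigma)$.

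(iii) For $x\ge\ell_t^+$ we have $\e|\partial_xW^\e|\le F^+-F^-$, so the integral is at most $M(t)/\e$. The integrand in \eqref{eq:Mbound}, divided by $\e$, is at most $2k$. On $[0,\L_0)$ it converges to $k\ind{\mathcal C}$, because $F^+(\infty,x)=F(0,x)\ge x$ there.
\end{proof}

Part (i) shows that $L_0^\e<\alpha$ for small $\e$. By part (ii), the convex functions $U^\e(\infty,\cdot)$ converge to $U(\infty,\cdot)$ on $(\L_0,\infty)$. Hence
\begin{equation}\label{eq:Fconv}
F^\e(\infty,x)\to F(\infty,x)\qquad\text{for a.e. }x>\L_0 .
\end{equation}

\section{The linearized problem}\label{sec:lin}

For a singular time $T\in\T$ we write $a=\L_{T-}$ and $a'=\L_T$; these may coincide. The notation $f(T-,x+)$ stands for $\lim_{y\downarrow x}\lim_{t\uparrow T}f(t,y)$.

On an interval of regular times, the linearized equation will be
\begin{equation}\label{eq:lin}
\partial_tf-\tfrac12\partial_{xx}f=b(\L_t)\dot\L_t\ \text{ in }\Omega,\qquad f(t,\L_t)=0 .
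\end{equation}
By a solution we mean a bounded function that is smooth up to the front. For $t_0<t$ in such an interval and $x>\L_t$, It\^o's formula along the backward path gives
\begin{equation}\label{eq:rep}
f(t,x)=\E\big[f(t_0,x+B_{t-t_0});\ m_{t_0,t}<x\big]+\int_{t_0}^tb(\L_r)\,\P(m_{r,t}<x)\dd\L_r .
\end{equation}
The density $u$ solves \eqref{eq:lin} with $b=0$. It represents a shift in time. The following lemma says that, once the right multiple of $u$ is subtracted, the derivative of a solution cannot concentrate at a blow-up.

\begin{lemma}\label{lem:sing}
Let $T\in\T$.
\begin{enumerate}[(i)]
\item Let $f$ solve \eqref{eq:lin} on an open interval of regular times that ends at $T$. For $t_0$ in this interval, and with $p_T$ as in \eqref{eq:variance},
\begin{equation}\label{eq:star}
f(T-,a+)=\E\big[f(t_0,a+B_{T-t_0});\ m_{t_0,T}=a\big]+\int_{(t_0,T)}b(\L_r)\,p_T(r)\dd\L_r .
\end{equation}
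Moreover,
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{t\uparrow T}\int_{\L_t}^\infty\big(|\partial_xf(t,x)|-K\big)_+\dd x\le|f(T-,a+)| .
\end{equation}
\item We have $u(T-,a+)=1$ and $u(T-,a'+)\le1$. In particular, $p_T(t_0)>0$ for $t_0$ as in (i).
\item We have $F(\infty,x)>x$ for a.e.\ $x\in(a,a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof is given in Appendix~\ref{app:sing}.
\end{proof}

\begin{definition}\label{def:lin}
A bounded function $h$ on $\Omega$, right-continuous in $t$, \emph{solves the linearized problem with datum $b$} if the following conditions hold.
\begin{enumerate}[(L1)]
\item It solves \eqref{eq:lin} on every interval of regular times.
\item For $T\in\T$ and $x>a'$,
\[
h(T,x)=h(T-,x)-h(T-,a'+)+u(T-,a'+)\,h(T-,a+).
\]
\item $\int_{\L_t}^\infty|\partial_xh(t,x)|\dd x\to0$ as $t\downarrow0$ along regular times.
\end{enumerate}
For such an $h$ and $x\in(\L_0,\alpha)$ we set
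\begin{equation}\label{eq:Theta}
\Theta b(x)=\begin{cases}\big(\partial_xh(t,x)+b(x)\big)/\dot\L_t&\text{if }t=s(x)\text{ is regular},\\[2pt] 2\,h(T-,\L_{T-}+)&\text{if }T=s(x)\text{ is singular}.\end{cases}
\end{equation}
\end{definition}

\begin{remark}
The rule (L2) is best read in terms of the signed measure $\partial_xh$, with $h$ extended by zero behind the front. At time $T-$ this measure has an atom of mass $h(T-,a+)$ at $a$. The jump moves the atom to $a'$ and multiplies it by $u(T-,a'+)\le1$. The mass between $a$ and $a'$ is deleted. If $a=a'$, then (L2) just says that $h$ is continuous at time $T$.
\end{remark}

\begin{lemma}\label{lem:unique}
Let $h$ solve the linearized problem with a datum that vanishes on $[\L_0,\L_{t'}]$. Then $h=0$ up to time $t'$. In particular, there is at most one solution for each datum.
\end{lemma}

\begin{proof}
Extend $h(t,\cdot)$ by zero to $\R$, and let $V(t)$ be its total variation. Let $t_0<t\le t'$, with no singular time in $(t_0,t]$. Then \eqref{eq:rep} holds without the last term; for singular $t_0$ this follows from right-continuity and bounded convergence. For each Brownian path, the function $x\mapsto h(t_0,x+B_{t-t_0})\ind{\{x>m_{t_0,t}\}}$ has total variation at most $V(t_0)$. Hence $V(t)\le V(t_0)$.

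If $T\le t'$ is the next singular time, lower semicontinuity of the total variation gives
\[
|h(T-,a+)|+\int_a^\infty|\partial_xh(T-,x)|\dd x\le V(t_0).
\]
By (L2) and Lemma~\ref{lem:sing}(ii), the left-hand side is at least $V(T)$. Since $\T$ is locally finite, $V$ is nonincreasing on $(0,t']$. By (L3) it vanishes.
\end{proof}

\section{Identification of the derivative}\label{sec:ident}

\begin{theorem}[Differentiability through blow-ups]\label{thm:diff}
Assume \eqref{eq:A}. For every $b\in C_b^\infty(\R)$ the linearized problem has a unique solution, the function $\Theta b$ is continuous, and
\[
\lim_{\e\downarrow0}\frac{s-s^\e}{\e}=\Theta b\qquad\text{locally uniformly on }(\L_0,\alpha).
\]
The map $\Theta$ is linear and positive, and $\Theta b$ depends only on the restriction of $b$ to $[\L_0,\alpha]$.
\end{theorem}

A constant $b$ corresponds to a shift of the initial condition, and $b(y)=y$ on $[0,\alpha]$ to a change of $\alpha$. For shifts, the theorem is a first-order version of the continuity property in \citet[Conjecture 6.10]{CRS}.

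We prove the theorem by compactness. Every compact subset of $\Omega$ lies in $\Omega^+$ for small $\e$, and $W^\e$ is caloric in $\Omega^+$. By Proposition~\ref{prop:apriori}, any sequence $\e\downarrow0$ has a subsequence along which $W^\e$ converges locally uniformly in $\Omega$, with all derivatives, to a bounded caloric function $W$. In particular $u^\e\to u$ locally uniformly in $\Omega$. We work along this subsequence and pass to further ones when needed. Hypothesis \eqref{eq:A} is used only at the end of the section.

\subsection{Regular times}

\begin{proposition}\label{prop:reg}
Along a subsequence, there is a function $c$ on the set of regular times, with $\dot c=b(\L)\dot\L$, such that $h(t,x)=c(t)-W(t,x)$ satisfies (L1). Moreover, the following hold for every regular time $t_*$, with $x_*=\L_{t_*}$.
\begin{enumerate}[(i)]
\item If $(t_\e,y_\e)\to(t_*,x_*)$, then $W^\e(t_\e,y_\e)\to c(t_*)$.
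\item If $x_\e\to x_*$, then $\e^{-1}(s-s^\e)(x_\e)\to\theta:=(\partial_xh(t_*,x_*)+b(x_*))/\dot\L_{t_*}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1} We rule out jumps of $\ell^\e$. Let $(t_\e,y_\e)\to(t_*,x_*)$. Since $\L$ is Lipschitz near $t_*$, there are almost surely arbitrarily small $q>0$ with $x_*+B_q<\L_{t_*-q}$. Also $\ell^-\to\L$ uniformly near $t_*$. The exit time of the backward path from $\Omega^-$, when started at $(t_\e,y_\e)$, therefore tends to zero almost surely. So do its exit times from the smaller sets $\Omega$ and $\Omega^\e$. By (B5), $u^\e(t_\e,y_\e)\to0$.

On the other hand, if $\ell^\e$ jumps at $t>0$, the integral of $u^\e(t-,\cdot)$ over the jump interval equals $\psi_\e(\ell^\e_t)-\psi_\e(\ell^\e_{t-})$. For small $\e$ this implies
\begin{equation}\label{eq:jumpdensity}
u^\e(t-,y)>\tfrac12\qquad\text{for some }y\in(\ell^\e_{t-},\ell^\e_t).
\end{equation}
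Hence, for small $\e$, the barrier $\ell^\e$ has no jump in a given compact set of regular times.

\step{2} We prove (i). Let $d^\e=W^\e(\infty,\cdot)$. By Step 1, near $x_*$ its derivative is $(y-\psi_\e(y))/\e$, which converges uniformly to $b(y)$. By a diagonal argument, $d^\e$ converges along a subsequence, locally uniformly on the levels attained at regular times, to a function $d$ with $d'=b$. Put $c(t)=d(\L_t)$.

By (B3), $W^\e$ is supercaloric in $\Omega$, and $W^\e(t,y)\ge d^\e(y)$ outside $\Omega$. Likewise, $W^\e$ is subcaloric in $\Omega^\e$, and $W^\e(t,y)\le d^\e(y)$ outside $\Omega^\e$. Stop the backward path from $(t_\e,y_\e)$ when it leaves $\Omega$, respectively $\Omega^\e$, or a fixed small neighbourhood of $(t_*,x_*)$. Optional stopping, Step 1 and Proposition~\ref{prop:apriori}(ii) give (i).

It follows that $W$ attains the boundary values $c$ continuously. The front and $c$ are smooth, so $W$ is smooth up to the front, and $h$ satisfies (L1).

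\step{3} We prove (ii). Fix $\eta>0$. We apply Lemma~\ref{lem:comp} twice at the level $x_\e$, with
\[
(\ell,\bar\ell,\delta)=\big(\L,\ell^\e,\e(\eta+\theta)\big)\qquad\text{and}\qquad(\ell,\bar\ell,\delta)=\big(\ell^\e,\L,\e(\eta-\theta)\big).
\]
In both cases $\sigma$ is the time at which $\ell$ reaches $x_\e$, and $t_b=t_*-\kappa$, $R=x_*+\kappa$ and $\lambda=\lambda_0\e$. Since $\psi_\e'=1+O(\e)$, we can fix $\lambda_0>0$, depending only on $b$, such that \eqref{eq:lambda} holds for small $\e$.

Let $Q^\L$ and $Q^\e$ be the functions $Q$ of $\L$ and $\ell^\e$. By Step 2, uniformly on $\Sigma$ and at points within $O(\e)$ of it,
\[
\frac{Q^\L-Q^\e}{\e}\to H(t,y):=h(t,y)+\int_{\L_t}^yb(z)\dd z,\qquad Q^\L,\,Q^\e\to P(t,y):=\int_{\L_t}^y(z-F(t,z))\dd z ,
\]
where $H$ and $P$ are extended by zero behind the front. Also $\partial_tQ^\L=-u/2$, and $u$ is continuous near $(t_*,x_*)$. Hence $G/\e$ converges uniformly on $\Sigma$ to
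\[
G_0=\tfrac\eta2u\mp\big(H-\tfrac\theta2u\big)-\lambda_0P+\tfrac{\lambda_0}4(t_*-t).
\]
Write $\varrho=(y-\L_t)_+$. Near $(t_*,x_*)$ we have $u\ge\dot\L_{t_*}\varrho$ and $P\le\varrho^2/2$. The function $H-\theta u/2$ vanishes on the front, and by the choice of $\theta$ its spatial derivative vanishes at $(t_*,x_*)$. For small $\kappa$ we therefore have
\[
G_0\ge\tfrac\eta4\dot\L_{t_*}\varrho+\tfrac{\lambda_0}4(t_*-t).
\]
So $G>0$ on $\Sigma$ for small $\e$. The two conclusions of Lemma~\ref{lem:comp} together say that $|(s-s^\e)(x_\e)-\e\theta|\le\e\eta$.
\end{proof}

We also apply part (ii) to the constant data $\pm k$. Since $s'>0$ near $x_*$, this gives
\begin{equation}\label{eq:gap}
\ell^+_t-\ell^-_t=O(\e)\qquad\text{for each regular time }t .
\end{equation}

\subsection{Singular times}

The function $c$ has one-sided limits at each $T\in\T$. We complete the definition of $h$ by setting $h(T,x)=c(T+)-W(T,x)$.

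\begin{proposition}\label{prop:sing}
Let $T\in\T$ and $\theta=2h(T-,a+)$. Then
\begin{equation}\label{eq:transmission}
c(T+)=W(T-,a'+)+\tfrac\theta2\,u(T-,a'+),
\end{equation}
which is condition (L2). Moreover, $\e^{-1}(s-s^\e)(x_\e)\to\theta$ whenever $x_\e$ converges to a point of $[a,a']$.
\end{proposition}

\begin{proof}
\step{1} We reduce to the case in which $b$ is constant on a neighbourhood of $[a,\infty)$. Let $[t_0,T)$ consist of regular times, and let $\L_{t_0}<x_1<x_2<a$. Choose smooth functions $b_1\le b\le b_2$ that are bounded by $\|b\|$, agree with $b$ on $(-\infty,x_1]$, and are constant on $[x_2,\infty)$. The minimal solutions for $b_1$, $b$ and $b_2$ are ordered. So are their freezing times, their potentials and their functions $c$.

For small $\e$ the three solutions agree up to a time beyond $t_0$. Indeed, until such a time the solution for $b_1$ also solves the equation for $b_2$, and it becomes a supersolution for $b_2$ when continued by a large constant. By Proposition~\ref{prop:reg} and \eqref{eq:rep}, the three versions of $c$, $h$ and $W$ then differ by at most $4\|b\|(a-\L_{t_0})$ on $[t_0,T)$. If the proposition holds for $b_1$ and $b_2$, it thus holds for $b$ up to an error of order $a-\L_{t_0}$, and we can let $t_0\uparrow T$.

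From now on, $\ell^\e$ is therefore linear after a fixed time smaller than $T$. We compare it with the shifted solution $\tilde\ell_t=\L_{t+\e\theta}$, whose freezing time is $\tilde s=s-\e\theta$. Put
\[
E^\e=\e^{-1}(\tilde U-U^\e),\qquad\text{where }\tilde U(t,x)=U(t+\e\theta,x).
\]
By Proposition~\ref{prop:apriori}(ii) and (B3), these functions are uniformly bounded for $t\ge T/4$ and $x\ge x_0>\L_0$. They converge locally uniformly in $\Omega$, with their derivatives, to $E=W+\theta u/2$.

\step{2} We show that the $L^1$ distance is small. For $K\ge0$ let
\[
D^\e=\e^{-1}\big(M_{\e K}[\ell^\e,\tilde\ell]+M_{\e K}[\tilde\ell,\ell^\e]\big).
\]
We claim that for each $\eta>0$ there are $K$ and $t_1<T<t_2$ such that
\begin{equation}\label{eq:Dsmall}
\limsup_{\e\downarrow0}\ \sup_{t\in[t_1,t_2]}D^\e(t)\le2\eta .
\end{equation}

Just before $T$ we have $E=c-f$, where $f=h-\theta u/2$ solves \eqref{eq:lin}. By Lemma~\ref{lem:sing}(ii) and the choice of $\theta$, we have $f(T-,a+)=0$. So by \eqref{eq:UI} there is $K_0$ such that
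\[
\int_{\L_{t_1}}^\infty\big(|\partial_xE(t_1,x)|-K_0\big)_+\dd x\le\eta\qquad\text{for all }t_1<T\text{ close to }T .
\]
By interior estimates we may also assume that $|\partial_xE^\e|\le K_0$ on $[T/2,T]\times[\alpha+1,\infty)$. Take $K=K_0+k$. Ahead of both fronts, $|v^\e-\tilde v|$ differs from $\e|\partial_xE^\e|$ by at most $\e k$.

Fix such a $t_1$. By \eqref{eq:gap}, the two fronts are $O(\e)$ apart at time $t_1$. By \eqref{eq:v}, the integral between them contributes $O(\e)$ to $D^\e(t_1)$. Ahead of both fronts, (B2) and (B4) give
\[
\e|\partial_xE^\e(t_1,x)|\le\Big|\int_x^\infty(\tilde u-u)(t_1,y)\dd y\Big|+L^+_{t_1}-L^-_{t_1}=O(\e),
\]
uniformly in $x$. Here we used \eqref{eq:gap} and the fact that $\partial_t\int_x^\infty u\dd y=-\frac12\partial_xu(t,x\vee\L_t)$ is bounded near $t_1$. Bounded convergence now shows that $\limsup D^\e(t_1)\le\eta$.

Next we apply \eqref{eq:L1} to both orderings. The integrand, divided by $\e$, is at most $K$. By \eqref{eq:Fconv} and Lemma~\ref{lem:sing}(iii), it tends to zero almost everywhere on $(a,a')$. For regular $t_2>T$, the left-hand side of \eqref{eq:Dsmall} is therefore at most
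\[
\eta+2K\big(a-\L_{t_1}+\L_{t_2}-a'\big).
\]
The claim follows by taking $t_1$ and $t_2$ close to $T$.

\step{3} We prove that, for every $x_*\in[a,a']$,
\begin{equation}\label{eq:Econv}
E^\e(t_\e,y_\e)\to E(T-,x_*+)\qquad\text{whenever }(t_\e,y_\e)\to(T,x_*).
\end{equation}
Fix $\eta$ and $K$ as in Step 2, and let $r>0$. The times $\sigma_\e=t_\e\wedge s^\e(y_\e)\wedge\tilde s(y_\e)$ converge to $T$. If $\sigma_\e<t_\e$, one of the two fronts has reached $y_\e$ at time $\sigma_\e$, and its potential at $y_\e$ is constant afterwards. By \eqref{eq:wait}, the other potential increases by at most $C\e D^\e(\sigma_\e)$, where $C$ depends only on $\alpha$ and $T$. Thus
\[
\limsup|E^\e(t_\e,y_\e)-E^\e(\sigma_\e,y_\e)|\le2C\eta .
\]
Before time $\sigma_\e$ the point $y_\e$ is ahead of both fronts. Integrating $|\partial_xE^\e|$ at such times and using continuity, we get
\[
\limsup|E^\e(\sigma_\e,y_\e)-E^\e(\sigma_\e,y_\e+r)|\le2\eta+(K+k)r .
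\]
Finally, $E^\e$ is uniformly bounded and caloric on $(T/2,\sigma_\e)\times(y_\e,\infty)$. Interior estimates hold up to the top of this set and give $E^\e(\sigma_\e,y_\e+r)\to E(T-,x_*+r)$. Letting $r\downarrow0$ and then $\eta\downarrow0$ proves \eqref{eq:Econv}.

By a diagonal argument, \eqref{eq:Econv} is equivalent to
\begin{equation}\label{eq:Eunif}
\lim_{r\downarrow0}\ \limsup_{\e\downarrow0}\ \sup_{|t-T|+|y-x_*|\le r}|E^\e(t,y)-E(T-,x_*+)|=0 .
\end{equation}
For regular $t>T$, Proposition~\ref{prop:reg}(i) and $u(t,\L_t)=0$ give $E^\e(t,\L_t)\to c(t)$. So \eqref{eq:Eunif} with $x_*=a'$ yields \eqref{eq:transmission}.

\step{4} We show that lower bounds on the density propagate backwards in time and to the right. For every $c_0>0$ there is $c_1>0$ such that, for small $\e$ and $\ell\in\{\ell^\e,\tilde\ell\}$, the density $u^\ell$ satisfies
\begin{equation}\label{eq:harnack}
u^\ell(t,y)\ge c_0\quad\Longrightarrow\quad u^\ell(t',y')\ge c_1\qquad\text{if }T/2\le t'\le t\le2T\text{ and }y\le y'\le\alpha+1 .
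\end{equation}
To see this, use (B5) for $\ell$ with a fixed regular time $r\le T/4$. Since $u^\ell(r,\cdot)$ is bounded, the hypothesis gives $\P(m_{r,t}<y)\ge p_0$ for some $p_0>0$ that does not depend on $\e$, $t$ or $y$. As $\ell$ is increasing, $m_{r,t'}\le m_{r,t}$, and so $\P(m_{r,t'}<y')\ge p_0$.

On the latter event, $Y=y'+B_{t'-r}$ exceeds $\ell_r$. The variables $Y$ are tight and have uniformly bounded densities, and $\ell_r\to\L_r$. Hence there is a compact interval $J\subset(\L_r,\infty)$ with $\P(Y>\ell_r,\,Y\notin J)\le p_0/2$ for small $\e$. On $J$ the density $u^\ell(r,\cdot)$ converges uniformly to $u(r,\cdot)>0$. A second use of (B5) proves \eqref{eq:harnack}.

We fix $c_1$ corresponding to $c_0=\frac18\wedge\frac12\inf_{a<y\le\alpha+1}u(T-,y)$. This number is positive by (B1) and Lemma~\ref{lem:sing}(ii).

\step{5} We compare the freezing times. Let $(\ell,\bar\ell)$ be either $(\ell^\e,\tilde\ell)$ or $(\tilde\ell,\ell^\e)$, and let $\sigma$ be the time at which $\ell$ reaches $x_\e$. It remains to show that
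\begin{equation}\label{eq:goal}
\limsup\e^{-1}\big(\sigma-\bar s(x_\e)\big)\le0 .
\end{equation}
We may replace $x_\e$ by $x=\ell_{\sigma-}\le x_\e$, since this does not increase $\bar s$. We have $\sigma\to T$, and we may assume that $x\to x_*\in[a,a']$.

Let $\kappa>0$ be small and $R=x_*+\sqrt\kappa/4$. Let $t_b$ be the last jump time of $\ell$ in $(T-\kappa,\sigma)$, or $T-\kappa$ if there is none. By Theorem~\ref{thm:munoz} there are only finitely many such jumps. Equality holds in \eqref{eq:adm} for $\ell$ on $(\ell_{t_b},x)$. If $x_*>a$, then \eqref{eq:Fconv} and Lemma~\ref{lem:sing}(iii) therefore force $\ell_{t_b}\to x_*$. If $x_*=a$, we have $\liminf\ell_{t_b}\ge\L_{T-\kappa}$. In both cases the box $[T-2\kappa,\sigma]\times[\ell_{t_b},R]$ shrinks to $(T,x_*)$ when first $\e\downarrow0$ and then $\kappa\downarrow0$.

Let $Q$ and $\bar Q$ belong to $\ell$ and $\bar\ell$ at the level $x$. Then
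\[
|\bar Q-Q|(t,y)\le\e\,|E^\e(\infty,x)-E^\e(t,y)|+\e k|y-x| .
\]
Moreover, $E^\e(\infty,x)=E^\e(s^\e(x)\vee\tilde s(x),x)\to E(T-,x_*+)$ by \eqref{eq:Econv}. By \eqref{eq:Eunif}, there are numbers $\gamma=\gamma(\kappa)\ge\sqrt\kappa$, tending to zero with $\kappa$, such that $|\bar Q-Q|\le\gamma\e$ on the box for small $\e$.

Next, $Q(\sigma,y)=0$ for $\ell_{t_b}\le y\le x$. For $y\ge x$ we have $F^\ell(\sigma,y)\ge L^\ell_{\sigma-}=\psi(x)$, and hence $Q(\sigma,y)\le(y-x)^2/2$. For small $\e$ it follows that, on $\Sigma$,
\begin{equation}\label{eq:Qbound}
Q(t,y)\le\frac12\int_t^\sigma u^\ell(q,y)\dd q+\frac\kappa{16}\le C_1\kappa ,
\end{equation}
where $C_1$ depends only on $\alpha$ and $T$. We choose
\[
\lambda=20\gamma\e/\kappa,\qquad\delta=2(2+20C_1)\gamma\e/c_1 .
\]
Then \eqref{eq:lambda} holds if $\kappa$ is small, and the function $G$ of Lemma~\ref{lem:comp} satisfies
\[
G(t,y)\ge-\gamma\e+\frac12\int_{t-\delta}^tu^\ell(q,y)\dd q-\lambda Q(t,y)+\frac\lambda4(\sigma-t)\qquad\text{on }\Sigma .
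\]
By \eqref{eq:Qbound}, we get $G(t,y)\ge\gamma\e$ whenever $u^\ell(\cdot,y)\ge c_1$ on $[t-\delta,t)$. In view of \eqref{eq:harnack}, this covers the following points of $\Sigma$:
\begin{itemize}
\item those with $y=R$, because $u^\ell(\sigma-,R)\to u(T-,R)\ge2c_0$ by interior estimates;
\item those with $t=t_b$, if $t_b$ is a jump time, because \eqref{eq:jumpdensity} holds for both $\ell^\e$ and $\tilde\ell$;
\item those with $t=T-\kappa$ for which $u^\ell(q,y)\ge1/8$ at some time $q\in[t,\sigma]$.
\end{itemize}
At every other point of $\Sigma$ we have $t=T-\kappa$ and $u^\ell(\cdot,y)<1/8$ on $[t,\sigma]$. Since $\sigma-t\to\kappa$, the first inequality in \eqref{eq:Qbound} then gives
\[
G(t,y)\ge-\gamma\e+\lambda\Big(\frac3{16}(\sigma-t)-\frac\kappa{16}\Big)\ge-\gamma\e+\frac{\lambda\kappa}{10}=\gamma\e
\]
for small $\e$. Lemma~\ref{lem:comp} now shows that $\sigma-\bar s(x)\le\delta$. The constants $c_1$ and $C_1$ do not depend on $\kappa$, so \eqref{eq:goal} follows as $\kappa\downarrow0$.
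\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By Propositions~\ref{prop:reg} and~\ref{prop:sing}, the function $h=c-W$ satisfies (L1) and (L2). Condition (L3) follows from Proposition~\ref{prop:apriori}(iii), Fatou's lemma and \eqref{eq:A}. By Lemma~\ref{lem:unique}, $h$ is the only solution. Hence it does not depend on the subsequence, it is linear in $b$, and it depends only on the values of $b$ on $[\L_0,\alpha]$.

The two propositions also give $\e^{-1}(s-s^\e)(x_\e)\to\Theta b(x)$ whenever $x_\e\to x\in(\L_0,\alpha)$. This implies that $\Theta b$ is continuous and that the convergence is locally uniform. Finally, $b\ge0$ implies $\ell^\e\ge\L$, and hence $\Theta b\ge0$.
\end{proof}

\section{Fluctuations of the particle system}\label{sec:clt}

\subsection{The central limit theorem}

Assume \eqref{eq:A}. Positivity gives $|\Theta b|\le\|b\|\,\Theta1$, so $\Theta$ extends to a continuous linear map from $C([0,\alpha])$ to $C((\L_0,\alpha))$. By the Riesz representation theorem, $\Theta b(x)=\int b(y)\,\pi(x,\mathrm dy)$ for finite positive measures $\pi(x,\cdot)$. Let $\beta$ be the Brownian bridge on $[0,\alpha]$ with covariance
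\[
\E[\beta(y)\beta(z)]=\alpha(y\wedge z)-yz .
\]

\begin{theorem}[Gaussian fluctuations through blow-ups]\label{thm:clt}
Let $X_{0-}\ge0$ have any law and let $\alpha>0$. Assume that $\L_0<\alpha$ and that \eqref{eq:A} holds. Then
\[
\sqrt N\,(s-s^N)\longrightarrow\Theta\beta
\]
in law, with respect to uniform convergence on compact subsets of $(\L_0,\alpha)$. The limit is a centred Gaussian process with continuous paths. It is constant on $[\L_{T-},\L_T]$ for each jump time $T>0$, and its variance is positive at every point.
\end{theorem}

We enclose $\L^N$ between deterministic barriers. This device is also used by \cite{DT} and \cite{BFH}, and a related comparison appears in \citet[Proposition 6.1]{CRS}.

\begin{proof}
Put $\e=N^{-1/2}$. Given a barrier $\ell$, let $Y_i^\ell$ be the position of $Z^i$ when it is absorbed by $\ell$. Take independent variables $\zeta_i$, uniform on $(0,1)$ and independent of the particles, and define
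\[
R_i^\ell=(1-\zeta_i)F^\ell(\infty,Y_i^\ell-)+\zeta_iF^\ell(\infty,Y_i^\ell),\qquad \beta_N^\ell(y)=\sqrt N\Big(\frac\alpha N\sum_{i=1}^N\ind{\{R_i^\ell\le y\}}-y\Big).
\]
The $R_i^\ell$ are independent and uniform on $[0,\alpha]$. The law of $\beta_N^\ell$ therefore does not depend on $\ell$, and it converges to that of $\beta$ by Donsker's theorem. Almost surely,
\begin{equation}\label{eq:count}
\frac\alpha N\sum_{i=1}^N\ind{\{Y_i^\ell\le x\}}=(\id+\e\beta_N^\ell)\big(F^\ell(\infty,x)\big),\qquad x\in\R .
\end{equation}
We write $\beta_N=\beta_N^\L$.

\step{1} We compare $\L^N$ with $\ell=\ell^\e$ for a given $b\in C_b^\infty(\R)$. We claim that, for large $N$ and any $\eta>0$,
\begin{equation}\label{eq:sandwich}
\beta_N^\ell\le b\text{ on }[0,\alpha]\ \Longrightarrow\ \L^N\le\ell,\qquad\quad \beta_N^\ell\ge b+\eta\text{ on }[0,\alpha]\ \Longrightarrow\ \L^N\ge\ell .
\end{equation}
In the first case, (B2) and \eqref{eq:count} show that $\alpha/N$ times the number of particles absorbed by $\ell$ up to time $t$ is at most $\varphi_\e(L^\e_t)=\ell_t$. In particular $\ell\ge0$. The minimal solution $\L^N$ is obtained by iterating the monotone map in \eqref{eq:particles}, starting from zero \citep[Lemma 3.1]{CRS}. All iterates stay below $\ell$.

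In the second case, suppose that $\L^N\ge\ell\wedge x$ on $[0,\infty)$, as is true for $x=0$. Let $\ell_t>x$. Each particle with $Y_i^\ell\le x$ is absorbed by $\ell\wedge x$, and hence by $\L^N$, no later than $t$. By \eqref{eq:count} and \eqref{eq:adm},
\[
\L^N_t\ge\varphi_\e(F^\e(\infty,x))+\e\eta\ge x+\e\eta .
\]
Thus $\L^N\ge\ell\wedge(x+\e\eta)$. Repeating this finitely many times proves the claim.

\step{2} We show that, for every $b\in C_b^\infty(\R)$,
\begin{equation}\label{eq:close}
\sup_{y\in[\L_0,\alpha]}|\beta_N^{\ell^\e}(y)-\beta_N(y)|\to0\qquad\text{in probability}.
\end{equation}
Both processes are asymptotically equicontinuous, so it suffices to treat a fixed $y\in(\L_0,\alpha)$. The times $\tau$ and $\tau^\e$ lie between $\tau^+$ and $\tau^-$. By Proposition~\ref{prop:apriori}(i), $\tau^\e\to\tau$ in probability, and so $Y_1^{\ell^\e}\to Y_1^\L$ in probability.

The variable $Y_1^\L$ has no atom at any $x\in(\L_0,\alpha)$, because $Y_1^\L=x$ forces $Z^1_{s(x)}=x$. We can therefore choose such an $x$ with $F(\infty,x)=y$. Almost surely $\{R_1^\L\le y\}=\{Y_1^\L\le x\}$, while $\{R_1^{\ell^\e}\le y\}$ differs from $\{Y_1^{\ell^\e}\le x\}$ by an event of probability $|F^\e(\infty,x)-y|/\alpha\to0$. Hence
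\[
\E\big[(\beta_N^{\ell^\e}(y)-\beta_N(y))^2\big]\le\alpha^2\,\P\big(\{R_1^{\ell^\e}\le y\}\,\triangle\,\{R_1^\L\le y\}\big)\to0 .
\]

\step{3} We prove convergence. Fix a compact set $I\subset(\L_0,\alpha)$ and $\eta>0$. By Donsker's theorem there are $b_1,\dots,b_n\in C_b^\infty(\R)$ such that, for large $N$, with probability at least $1-\eta$,
\begin{equation}\label{eq:net}
|\beta_N-b_j|\le\eta\text{ on }[0,\alpha]\qquad\text{for some }j .
\end{equation}
Call a function on $[0,\alpha]$ \emph{tame} if it is bounded by $C_0$ and oscillates by at most $\eta$ on intervals of length $\rho$. Choose $C_0$ and $\rho>0$ such that all $b_j$ are tame and, for large $N$, the process $\beta_N$ is tame with probability at least $1-\eta/n$. Let $g\in C_b^\infty(\R)$ be nonnegative, zero on $[\L_0,\infty)$, and equal to $2C_0$ on $(-\infty,\L_0-\rho]$. Set
\[
b_j^\pm=b_j\pm(5\eta+g),
\]
and let $\ell^{j,\pm}$ be the minimal solutions for $\id+\e b_j^\pm$.

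For large $N$, the following hold together with probability at least $1-4\eta$: the event \eqref{eq:net} occurs, the $2n$ processes $\beta_N^{\ell^{j,\pm}}$ are tame, and each of them is within $\eta$ of $\beta_N$ on $[\L_0,\alpha]$. For the index $j$ in \eqref{eq:net} we then have $|\beta_N^{\ell^{j,\pm}}-b_j|\le4\eta+g$ on $[0,\alpha]$. By \eqref{eq:sandwich}, $\ell^{j,-}\le\L^N\le\ell^{j,+}$. Since $\Theta g=0$, Theorem~\ref{thm:diff} gives
\[
\big|\sqrt N(s-s^N)-\Theta b_j\big|\le5\eta\,\Theta1+o(1)\qquad\text{on }I,
\]
with a deterministic error that is uniform on $I$.

Let $\hat\beta_N$ be a continuous interpolation of $\beta_N$ with $\|\hat\beta_N-\beta_N\|\le\alpha N^{-1/2}$. On the same event, $|\Theta\hat\beta_N-\Theta b_j|\le(\eta+o(1))\,\Theta1$. As $\eta$ was arbitrary,
\begin{equation}\label{eq:expansion}
\sup_I\big|\sqrt N(s-s^N)-\Theta\hat\beta_N\big|\to0\qquad\text{in probability}.
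\end{equation}
The continuous mapping theorem gives $\Theta\hat\beta_N\to\Theta\beta$ in law, which proves the convergence. By \eqref{eq:Theta} the limit is constant on jump intervals.

\step{4} We prove that the variance is positive. The covariance of $\beta$ is nonnegative, and positive on $(0,\alpha)^2$. It thus suffices to find, for each $x$, a function $b\ge0$ supported in $(0,\alpha)$ with $\Theta b(x)>0$. Choose $t_0<s(x)$ such that $[t_0,s(x))$ consists of regular times. Take a smooth $b\ge0$ that is supported in $(\L_{t_0},\alpha)$ and positive at $\L_{s(x)-}$. By Lemma~\ref{lem:unique}, $h(t_0,\cdot)=0$. If $s(x)$ is regular, then $h\ge0$ up to that time by \eqref{eq:rep}, and so $\Theta b(x)\ge b(x)/\dot\L_{s(x)}>0$. If $s(x)$ is singular, then $\Theta b(x)>0$ by \eqref{eq:star} and Lemma~\ref{lem:sing}(ii).
\end{proof}

\begin{corollary}\label{cor:events}
Under the assumptions of Theorem~\ref{thm:clt}, the following hold.
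\begin{enumerate}[(i)]
\item The process $\sqrt N(\L^N_t-\L_t)$ converges in law to the Gaussian process $\dot\L_t\,\Theta\beta(\L_t)$, locally uniformly on $(0,\infty)\setminus\T$.
\item Let $T>0$ be a jump time of $\L$. Then $\sqrt N\big(s^N(\L_T)-s^N(\L_{T-})\big)\to0$ in probability. If $T^N$ is any time between $s^N(\L_{T-})$ and $s^N(\L_T)$, then $\sqrt N(T^N-T)$ converges in law to $\mathcal N(0,\sigma_T^2)$, where $\sigma_T^2=\operatorname{Var}\Theta\beta(\L_T)>0$.
\item If, in addition, $\L$ has no jump in $(0,T)$, then $\sigma_T^2$ is given by \eqref{eq:variance}.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\L^N_t\ge\L_t+z/\sqrt N$ if and only if $s^N(\L_t+z/\sqrt N)\le t$. By \eqref{eq:expansion},
\[
\sqrt N\big(s^N(\L_t+z/\sqrt N)-t\big)=z/\dot\L_t-\Theta\hat\beta_N(\L_t)+o_\P(1),
\]
uniformly for bounded $z$ and for $t$ in compact sets of regular times. This gives (i). Part (ii) is immediate from the theorem.

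In the situation of (iii), $h$ is continuous across all singular times before $T$. By the Markov property, \eqref{eq:rep} and \eqref{eq:star} then hold for $h$ with any regular $t_0\in(0,T)$. Letting $t_0\downarrow0$ and using (L3), we find $\Theta b(\L_T)=2\int_{(0,T)}b(\L_r)p_T(r)\dd\L_r$. This yields \eqref{eq:variance}.
\end{proof}

\subsection{An exceptional initial condition}

If $\mathcal C$ has positive measure, the initial cascade is critical on a set of positive measure. Negative fluctuations then delay it, as in \cite{DT}, while positive fluctuations cannot make it faster than instantaneous. The next result shows that this asymmetry can remain visible at later times. Hypothesis \eqref{eq:A} therefore cannot be dropped.

\begin{proposition}\label{prop:example}
Let $\alpha=3/2$, and let $X_{0-}$ have the density $\alpha^{-1}\min\{1,(2-x)_+\}$ on $[0,\infty)$. Then $\L_0=1$, and for every $x\in(1,\alpha)$ the sequence $\sqrt N(s(x)-s^N(x))$ converges in law to a random variable that is not Gaussian.
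\end{proposition}

\begin{proof}
The proof is given in Appendix~\ref{app:example}.
\end{proof}

\appendix

\section{Proofs regarding singular times}\label{app:sing}

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
Write $m_t=m_{t_0,t}$, and let $(\mathcal F_q)$ be the filtration of $B$. For $0<\kappa<t-t_0$ we split $m_t=m_t^1\vee m_t^2$, where
\[
m_t^1=\sup_{0<q\le\kappa}(\L_{t-q}-B_q),\qquad m_t^2=\sup_{\kappa\le q\le t-t_0}(\L_{t-q}-B_q).
\]
The variable $m_t^1$ is $\mathcal F_\kappa$-measurable. The variable $m_t^2+B_\kappa$ is independent of $B_\kappa$, so $m_t^2$ has a density bounded by $\kappa^{-1/2}$. As $t\uparrow T$, all three suprema converge to their values at $T$. As $\kappa\downarrow0$, we have $m_T^1\downarrow a$. It follows that $m_T\ge a$ and that $m_T$ has no atom in $(a,\infty)$. Let $A=\{m_T=a\}$, so that $\P(A)=p_T(t_0)$.

\step{1} We prove (i). Letting $t\uparrow T$ and then $x\downarrow a$ in \eqref{eq:rep} gives \eqref{eq:star}. Denote the two terms in \eqref{eq:rep} by $f_1$ and $f_2$. Both the supremum and the total variation of $f_2(t,\cdot)$ are at most $\|b\|(a-\L_{t_0})$. Since $t_0$ can be taken arbitrarily close to $T$, it suffices to prove \eqref{eq:UI} for $f_1$.

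The function $f(t_0,\cdot)$ is bounded and Lipschitz. Put $\xi_t=f(t_0,m_t+B_{t-t_0})$ and $A_t=\{m_t^2<m_t^1\}$. As a measure in $x$,
\[
\partial_xf_1=\E\big[\partial_xf(t_0,x+B_{t-t_0});\,m_t<x\big]\dd x+\E\big[\xi_t\ind{A_t^c};\,m_t^2\in\mathrm dx\big]+\E\big[\xi_t\ind{A_t};\,m_t^1\in\mathrm dx\big].
\]
For fixed $\kappa$, the first two measures have densities that are bounded uniformly in $t$. The third has total variation at most $\E|\E[\xi_t\ind{A_t}\,|\,\mathcal F_\kappa]|$.

On $A$ we have $m_T^2<a=m_T^1$ almost surely, so $A_t$ occurs for $t$ close to $T$. On $\{m_T^1<m_T\}$ it fails for $t$ close to $T$. Since $\xi_t\to\xi_T$, the left-hand side of \eqref{eq:UI} for $f_1$ is at most
\[
\E\big|\E[\xi_T\ind A\,|\,\mathcal F_\kappa]\big|+\|f\|\,\P(m_T^1=m_T>a).
\]
Now let $\kappa\downarrow0$. The second term tends to zero. By backward martingale convergence and Blumenthal's zero-one law, the first tends to $|\E[\xi_T\ind A]|=|f_1(T-,a+)|$.

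\step{2} We prove (ii) when $a=a'$. By \eqref{eq:star}, $u_*:=u(T-,a+)$ is the mean of $\Xi=u(t_0,a+B_{T-t_0})\ind A$. Since $\L$ is strictly increasing, $m_t<m_T$ for $t<T$. Hence $\ind{\{m_t<a\}}\to\ind A$ as $t\uparrow T$, and $u(t,a)\to u_*$ by (B5). Theorem~\ref{thm:munoz}(ii) gives $u_*=1$.

\step{3} Let $a<a'$. For $x\ge a$ we have $F(T,x)=a+\int_a^xu(T-,y)\dd y$. The function $F(T,x)-x$ is thus analytic on $(a,\infty)$. It is negative for large $x$ and nonnegative on $(a,a')$. This proves (iii) and shows that $u_*\ge1$. By \eqref{eq:phys} the function vanishes at $a'$ and takes negative values arbitrarily close to the right of $a'$. Hence $u(T-,a')\le1$.

It remains to show that $u_*\le1$. Let $t=T-\rho^2$. By the Markov property and (B5), $\E[\Xi\,|\,\mathcal F_{\rho^2}]\le u(t,a+B_{\rho^2})$. As $\rho\downarrow0$, the left-hand side tends to $u_*$ in $L^1$. Therefore $(u_*-u(t,a+\rho z))_+\to0$ in $L^1_{\mathrm{loc}}(\mathrm dz)$. Fix $n>0$ and put $y=a-n\rho$. Taylor's formula and $\partial_{xx}U\ge u$ give
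\[
U(t,y)\ge U(t,a)-F(t,a)\,n\rho+\tfrac12(u_*-o(1))\,n^2\rho^2 .
\]
For small $\rho$ we have $F(\infty,z)=z$ on $(y,a)$, and so
\[
U(t,y)\le U(\infty,y)=U(T,a)-a\,n\rho+\tfrac12n^2\rho^2 .
\]
By (B1) and (B3), $U(T,a)-U(t,a)\le C\rho^2$ and $F(t,a)-a\le\alpha\P(Z_t\le a<Z_T)\le C\rho$, with $C$ independent of $n$. Combining these bounds yields $u_*n^2\le n^2+2C(1+n)$. Letting $n\to\infty$ gives $u_*\le1$.
\end{proof}

\section{Proofs regarding the exceptional initial condition}\label{app:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
By \eqref{eq:phys}, $\L_0=1$. For $t>0$, the density of $Z_t$ is strictly less than $1/\alpha$. Hence $u\le1$ for every barrier, and $\T=\emptyset$ by Lemma~\ref{lem:sing}(ii). In particular $F(\infty,y)=y$ on $[0,\alpha]$. Fix $b\in C_b^\infty(\R)$, and let $W$, $c$ and $h$ be as in Proposition~\ref{prop:reg}, which does not require \eqref{eq:A}.

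\step{1} We show that $c(0+)=-\int_0^1b(y)_-\dd y$. Let $0<y<y'<1$. By \eqref{eq:wait} and \eqref{eq:Mbound}, $\int_0^\infty u^-(r,y')\dd r=O(\e)$. For $r<s^-(y)$, the value $u^-(r,y')$ is at least the corresponding value for the constant barrier $y$, which tends to $1$ as $r\downarrow0$. Hence $s^\e(y)\le s^-(y)=O(\e)$.

For any $y>\ell_t^\e$ we have
\[
\alpha\P(Z_t\le y)\le F^\e(t,y)\le\psi_\e(y)+\e\,\E[b(y+B_t)_+]+C\e(t+\e).
\]
The first inequality follows from (B2). For the second, apply It\^o's formula to $F^\e-\psi_\e$ along the backward path. This function vanishes on the front, it is at most $\e b_++C\e^2$ on the liquid side at time zero, and it solves the heat equation up to an error $O(\e)$.

Now let $t\uparrow s^\e(y)$; if $s^\e(y)=0$, use $F^\e(\infty,y)=F(0,y)$ instead. Together with \eqref{eq:adm}, this shows that $\e^{-1}(F^\e(\infty,y)-\psi_\e(y))$ is bounded on compact subsets of $[0,\alpha)$ and converges to $b(y)_+$ for $y\in(0,1)$. The function $F^\e(\infty,\cdot)$ vanishes below $-\e k$ and is $O(\e)$ at zero. For $x>1$ we therefore get
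\[
W^\e(\infty,x)=\int_0^x\frac{y-F^\e(\infty,y)}{\e}\dd y+o(1)=\int_0^1(b-b_+)\dd y+O(x-1)+o(1).
\]
Letting $\e\downarrow0$ and then $x\downarrow1$ proves the claim.

\step{2} We identify the limit. The functions $W^\e$ vanish at time zero. By Proposition~\ref{prop:apriori}(ii) and interior estimates, $W(0+,y)=0$ for $y>1$. So \eqref{eq:rep} gives
\[
h(t,y)=c(0+)\,p(t,y)+\int_{(0,t]}b(\L_r)\,\P(m_{r,t}<y)\dd\L_r,\qquad p(t,y)=\P(m_{0,t}<y).
\]
Fix $x\in(1,\alpha)$ and let $t=s(x)$. By Proposition~\ref{prop:reg}(ii),
\[
\frac{s(x)-s^\e(x)}{\e}\to\Phi(b):=\Phi_0(b)-\vartheta\int_0^1b(y)_-\dd y .
\]
Here $\Phi_0$ is a positive linear functional and $\vartheta=\partial_yp(t,x)/\dot\L_t$. Since $p\ge u$ and both vanish on the front, $\vartheta\ge2$.

The functional $\Phi$ is Lipschitz for the supremum norm on $[0,\alpha]$. As $F(\infty,\cdot)$ is continuous, the proof of \eqref{eq:close} now works on all of $[0,\alpha]$. Step 3 in the proof of Theorem~\ref{thm:clt}, with $g=0$, then shows that $\sqrt N(s(x)-s^N(x))\to\Phi(\beta)$ in law.

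\step{3} The variable $\Phi(\beta)$ is bounded above by each of the Gaussian variables $\Phi_0(\beta)$ and $\Phi_0(\beta)+\vartheta\int_0^1\beta\dd y$. The second has a strictly larger variance than the first, because the covariance of $\beta$ is nonnegative and $\Phi_0$ is positive. Two Gaussian variables that are almost surely ordered have the same variance, as a comparison of both tails shows. Hence $\Phi(\beta)$ is not Gaussian.
\end{proof}

\end{document}
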